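# Low for random reals and domination, without Kolmogorov complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kjos-Hanssen characterized the low for random reals by closed sets of positive measure and by domination of Turing functionals. The hardest ingredient, which he quotes from Nies, is that a low for random real is computable from $0'$. We prove the whole characterization, including that ingredient, from two short lemmas about Lebesgue measure. The proof uses no Kolmogorov complexity, semimeasures or martingales.

## 1. The theorem and its earlier proofs

We work in $2^\omega$ with the fair-coin measure $\mu$. A class is *positive* if it has positive measure, and *random* means Martin-Löf random. We write $A\le_{LR}B$ if every $B$-random real is $A$-random. A real $A$ is *low for random* if $A\le_{LR}0$.

For a Turing functional $\Phi$, let $\operatorname{Tot}\Phi=\{X:\Phi^X\text{ is total}\}$. The *running time* $\varphi^X(n)$ is the least $s$ such that, for all $m<n$, $\Phi^X(m)$ converges within $s$ steps to a value at most $s$. Thus $\varphi$ is a Turing functional and $\operatorname{Tot}\varphi=\operatorname{Tot}\Phi$.

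Write $\Phi<B$ if either $\operatorname{Tot}\Phi$ is null, or some $f\le_T B$ dominates $\Phi^X$ for a positive class of $X\in\operatorname{Tot}\Phi$.

**Main Theorem** (Kjos-Hanssen [KH, Theorem 2.12]). *For $A\in2^\omega$, the following are equivalent.*

1. *$A$ is low for random.*
2. *Every positive $\Pi^0_1(A)$ class has a positive $\Pi^0_1$ subclass.*
3. *$A\le_T0'$, and for every $\Phi$, if $\operatorname{Tot}\Phi$ has a positive $\Pi^0_1(A)$ subclass then $\varphi<0$.*
4. *$A\le_T0'$, and for every $\Phi$, if $\varphi<A$ then $\varphi<0$.*

Sections 2 and 3 prove this theorem. Section 4 derives the full eight-condition form of (1)⇔(2) and the characterization of positive-measure domination [KH, Theorems 2.10 and 3.2].

### Previous proofs

The equivalence (1)⇔(2) has several short proofs. See Barmpalias, Lewis and Soskova [BLS], Simpson [S], and Bienvenu and Miller [BM]. They build on Kučera's idea of concatenating strings from an open set of measure less than 1 [Ku].

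The longer part is the implication from (1) to $A\le_T0'$. Nies [N1] proved it through lowness for prefix-free complexity $K$. Hirschfeldt, Nies and Stephan [HNS] gave another route, through bases for randomness. The simplest earlier proof that I know has four steps (see the tutorial [BS]).

- Prove (2).
- Deduce that $A$ is low for $K$, using independent events, infinite products and the Kraft–Chaitin theorem (Kjos-Hanssen, Miller and Solomon [KMS]).
- Observe that $A$ is therefore $K$-trivial.
- Prove Chaitin's theorem that $K$-trivial reals are $\Delta^0_2$ [C]. This uses the coding theorem or symmetry of information to place $A$ on a $0'$-computable tree of bounded width, and then an isolated-path argument.

### What is new

Lemma 2 below replaces the last three steps, together with the theory of $K$ on which they rest. It is an elementary construction from which $0'$ reads each bit of $A$ directly. To my knowledge this argument is new.

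Lemma 1 is the known concatenation argument, with the open set allowed to depend on the string built so far. In this form it supplies all three implications that concern randomness: (1)⇒(2), (2)⇒(1), and (1)⇒$A\le_T0'$. The proof of (1)⇔(2) is thus a streamlining of known arguments, and the main simplification is in the third implication.

Two devices in Lemma 2 have precedents. Reserving disjoint clopen sets while waiting for a response recalls the hungry sets of [HNS]. Reading a bit from the failure of an extension recalls the Posner–Robinson argument [PR].

### Notation and background

Write $[\sigma]$ for the cylinder of a string, $[W]=\bigcup_{\sigma\in W}[\sigma]$, and $\overline P$ for the complement of $P$. The *section* of $P$ at $\sigma$ is
$$P|\sigma=\{X:\sigma X\in P\}.$$

We use three basic facts about randomness, valid for every oracle $B$ (see [N2, Chapter 3]).

- **(F1)** Some positive $\Pi^0_1(B)$ class consists of $B$-randoms. Take the complement of a level of a universal test.
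- **(F2)** A $\Pi^0_1(B)$ class containing a $B$-random is positive. Otherwise its clopen approximations would yield a test covering it.
- **(F3)** If $X$ is $B$-random, so is $\sigma X$. Indeed, if a test $(V_n)$ captures $\sigma X$, then the test $(V_{n+|\sigma|}|\sigma)$ captures $X$.

## 2. Two lemmas

**Lemma 1 (sections).** *Let $P$ be a nonempty closed set of $A$-randoms. Let $U_\sigma$, for $\sigma\in2^{<\omega}$, be uniformly $\Sigma^0_1(A)$ classes with $\mu U_\sigma\le q<1$. Then for some $\sigma$, the section $P|\sigma$ is nonempty and disjoint from $U_\sigma$.*

*Proof.* Write $U_\sigma=[W_\sigma]$, where the sets $W_\sigma$ are prefix-free and uniformly $A$-c.e. Let $T_0$ contain only the empty string, and put
$$T_{n+1}=\{\sigma\tau:\sigma\in T_n,\ \tau\in W_\sigma\}.$$
The sets $T_n$ are uniformly $A$-c.e., and $\sum_{\sigma\in T_n}2^{-|\sigma|}\le q^n$ by induction. Hence $\bigcap_n[T_n]$ contains no $A$-random.

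Suppose the lemma fails. Then whenever $[\sigma]$ meets $P$, so does $[\sigma\tau]$ for some $\tau\in W_\sigma$. This gives a chain $\sigma_0\preceq\sigma_1\preceq\cdots$ with $\sigma_n\in T_n$ and $P\cap[\sigma_n]\ne\emptyset$. By compactness, $P$ meets $\bigcap_n[T_n]$, a contradiction. ∎

The idea of the next lemma is to find, for each $n$, a clopen set that meets a given class $F$, and to let the bit $A(n)$ select one half of it. If $F$ avoids the selected halves, it reveals $A$.

**Lemma 2 (halving).** *Fix $A$. From an index of a $\Pi^0_1$ class $F$ one can compute an index of a $\Sigma^0_1(A)$ class $U$ with $\mu U\le 3/4$ such that*
$$F\ne\emptyset\ \text{ and }\ F\cap U=\emptyset\quad\Longrightarrow\quad A\le_T0'.$$

*Proof.* Write $F=\bigcap_sF_s$ for a computable decreasing sequence of clopen sets. Put $\delta_n=2^{-n-3}$, so that $\sum_n\delta_n=1/4$.

We choose pairwise disjoint clopen sets, called *pieces*. Each piece $C$ has a label $n$, has measure $\delta_n$, and is split into clopen halves $C^0,C^1$ of equal measure. The pieces and their halves are chosen computably, without consulting $A$. At stage $s=\langle n,t\rangle$, act as follows.

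- If $\mu F_s<1/4$, put $F_s$ into $U$ and halt the construction.
- Otherwise, if no piece labelled $n$ meets $F_s$, choose a new piece $C$ labelled $n$ and put $C^{A(n)}$ into $U$.

There is room for the new piece. For each $m\ne n$, only the latest piece labelled $m$ can meet $F_s$. So the part of $F_s$ outside all earlier pieces is a clopen set of measure at least $1/4-\sum_{m\ne n}\delta_m=\delta_n$.

Since the pieces are disjoint, the selected halves have total measure at most $1/2$. Halting adds less than $1/4$. Thus $\mu U\le3/4$.

Now suppose that $F$ is nonempty and disjoint from $U$. Then the construction never halts. Fix $n$. By disjointness, at most $1/\delta_n$ pieces ever receive the label $n$. One of them meets $F$: otherwise, by compactness, they would all miss $F_s$ for large $s$, and we would choose another.

Whether a clopen set meets $F$ is a $\Pi^0_1$ question. So, given $n$, the oracle $0'$ can find a piece $C$ labelled $n$ and a bit $i$ such that $C^i$ meets $F$. Since $C^{A(n)}\subseteq U$ misses $F$, we have $A(n)=1-i$. ∎

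## 3. Proof of the Main Theorem

We first apply Lemma 1 three times.

**Proposition 3.** *For all $A$ and $B$, the following are equivalent.*

- **(a)** *$A\le_{LR}B$.*
- **(b)** *Every positive $\Pi^0_1(A)$ class has a positive $\Pi^0_1(B)$ subclass.*
- **(c)** *Some positive $\Pi^0_1(B)$ class consists of $A$-randoms.*

*Proof.* (a)⇒(b). Let $Q$ be a positive $\Pi^0_1(A)$ class. Let $P$ be the class given by (F1) for $B$. Its members are $A$-random by (a). Lemma 1, with every $U_\sigma=\overline Q$, gives $\sigma$ such that $\emptyset\ne P|\sigma\subseteq Q$. The class $P|\sigma$ is $\Pi^0_1(B)$, and it is positive by (F2) applied to $P\cap[\sigma]$.

(b)⇒(c). Apply (b) to the class given by (F1) for $A$.

(c)⇒(a). Let $F$ be as in (c), and let $X$ be $B$-random. Apply Lemma 1 with oracle $B$, with $P=\{X\}$, and with every $U_\sigma=\overline F$. It gives $X=\sigma Y$ with $Y\in F$. Then $Y$ is $A$-random, and so is $X$ by (F3). ∎

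**Proposition 4.** *If $A$ is low for random, then $A\le_T0'$.*

*Proof.* By (F1), take a nonempty $\Pi^0_1$ class $P$ of randoms. Its members are $A$-random. Let $U_\sigma$ be the class that Lemma 2 assigns to $P|\sigma$. By Lemma 1, some $P|\sigma$ is nonempty and disjoint from $U_\sigma$. Hence $A\le_T0'$. ∎

What remains is the usual translation between classes and functionals, which goes back to Dobrinen and Simpson [DS] and is also used in [KH].

**Lemma 5.**

- **(i)** *If $\operatorname{Tot}\Phi$ is positive, then $\varphi<B$ if and only if $\operatorname{Tot}\Phi$ has a positive $\Pi^0_1(B)$ subclass.*
- **(ii)** *If $A\le_T0'$, then every $\Pi^0_1(A)$ class is $\operatorname{Tot}\Phi$ for some $\Phi$.*

*Proof.* (i) The sets $D_{n,s}=\{X:\varphi^X(n)\le s\}$ are clopen, uniformly computable and increasing in $s$. Moreover $\operatorname{Tot}\Phi=\bigcap_n\bigcup_sD_{n,s}$.

Suppose $f\le_TB$ witnesses $\varphi<B$. By countable additivity, some finite variant $g$ of $f$ majorizes $\varphi^X$ for a positive class of $X$. Then $\bigcap_nD_{n,g(n)}$ is the required subclass.

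Conversely, let $F\subseteq\operatorname{Tot}\Phi$ be a positive $\Pi^0_1(B)$ class. By compactness, for each $n$ there is $s$ with $F\subseteq D_{n,s}$. This inclusion is a $B$-c.e. condition, so $B$ can find such an $s=f(n)$. Then $f$ witnesses $\varphi<B$.

(ii) Let the class be $\overline{[W]}$, where $W$ is $A$-c.e. Then $W$ is $\Sigma^0_2$, so there is a computable relation $R$ with
$$\tau\notin W\iff\forall k\,\exists s\ R(\tau,k,s).$$
Let $\Phi^X(\langle n,k\rangle)$ be the least $s$ such that $R(X{\upharpoonright}n,k,s)$. Then $\Phi^X$ is total exactly when no prefix of $X$ lies in $W$. ∎

**Proof of the Main Theorem.** The equivalence (1)⇔(2) is Proposition 3 with $B=0$.

Assume (1) and (2). Then $A\le_T0'$ by Proposition 4. If $\operatorname{Tot}\Phi$ has a positive $\Pi^0_1(A)$ subclass, it has a positive $\Pi^0_1$ subclass by (2), so $\varphi<0$ by Lemma 5(i). This proves (3).

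Assume (3), and let $Q$ be a positive $\Pi^0_1(A)$ class. By Lemma 5(ii), $Q=\operatorname{Tot}\Phi$ for some $\Phi$. Then $\varphi<0$ by (3), so $Q$ has a positive $\Pi^0_1$ subclass by Lemma 5(i). This proves (2).

Finally, (3)⇔(4). If $\operatorname{Tot}\Phi$ is null, then $\varphi<0$ by definition. Otherwise the two hypotheses on $\Phi$ are equivalent by Lemma 5(i). ∎

## 4. The companion theorems

### The eight-condition form

Theorem 2.10 of [KH] lists conditions (a), (b) and (c) of Proposition 3, with $B=0$, together with five variants. Two of the variants mention the sets
$$S^A_n=\{X:\exists m\ K^A(X{\upharpoonright}m)\le m-n\}.$$
To interpret these we use only Schnorr's theorem that $(S^A_n)$ is a universal Martin-Löf test relative to $A$ [N2, Chapter 3]. For $Q=\overline{[W]}$ with $W$ prefix-free, put $Q^n=\overline{[W^n]}$, where $W^n$ is the set of concatenations of $n$ strings from $W$.

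**Corollary 6.** *Each of the following is equivalent to $A$ being low for random.*

- **(d)** *For every positive $\Pi^0_1$ class $Q$ of randoms, there are $\sigma$ and $n$ such that $Q\cap[\sigma]$ is nonempty and disjoint from $S^A_n$.*
- **(e)** *Some $\overline{S^A_n}$ has a positive $\Pi^0_1$ subclass.*
- **(f)** *For every Martin-Löf test $(V_n)$ relative to $A$, some $\overline{V_n}$ has a positive $\Pi^0_1$ subclass.*
- **(g)** *For every positive $\Pi^0_1(A)$ class $Q$, some $Q^n$ has a positive $\Pi^0_1$ subclass.*
- **(h)** *Some positive $\Pi^0_1(A)$ class of $A$-randoms has a positive $\Pi^0_1$ subclass.*

*Proof.* Under (a), the closed sets $\overline{S^A_n}$ cover any $Q$ as in (d), so the Baire category theorem in $Q$ gives (d). Condition (d) implies (e) by (F1) and (F2). Condition (b) implies (f) and (g), with $n=1$, and implies (h) by (F1).

Conversely, (f) implies (e), and each of (e) and (h) implies (c). Assume (g), and apply it to a class $Q=\overline{[W]}$ of $A$-randoms given by (F1). If $X\in Q^n$, remove initial blocks belonging to $W$ for as long as possible. This stops after fewer than $n$ blocks and leaves a tail in $Q$. By (F3), $Q^n$ consists of $A$-randoms, so (c) holds. ∎

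### Positive-measure domination

A real $B$ is *positive-measure dominating* if $\Phi<B$ for every $\Phi$.

**Corollary 7** ([KH, Theorem 3.2]). *$B$ is positive-measure dominating if and only if $0'\le_{LR}B$.*

*Proof.* Suppose $B$ is positive-measure dominating. By Lemma 5(ii), every positive $\Pi^0_1(0')$ class has the form $\operatorname{Tot}\Phi$. Since $\varphi<B$, it has a positive $\Pi^0_1(B)$ subclass by Lemma 5(i). Proposition 3 gives $0'\le_{LR}B$.

Conversely, suppose $0'\le_{LR}B$ and $\mu(\operatorname{Tot}\Phi)>\varepsilon>0$, with $\varepsilon$ rational. We use an approximation due to Kurtz [Kz]. Let $G_n=\{X:\Phi^X(n)\!\downarrow\}$. The oracle $0'$ computes $\mu G_n$ uniformly in $n$, so it finds clopen sets $C_n\subseteq G_n$ with $\mu(G_n\setminus C_n)\le\varepsilon2^{-n-1}$.

Then $\bigcap_nC_n$ is a positive $\Pi^0_1(0')$ subclass of $\operatorname{Tot}\Phi$. Proposition 3 and Lemma 5(i) give $\varphi<B$. Since $\Phi^X(n)\le\varphi^X(n+1)$, we get $\Phi<B$. ∎

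## 5. Two remarks

**The reduction is truth-table.** In Lemma 2, to find $A(n)$ it suffices to ask, for each $j\le2^{n+3}$ and $i<2$, whether a $j$th piece labelled $n$ is ever chosen, and whether it is chosen and its half $C^i$ misses $F$. These are $\Sigma^0_1$ questions that can be listed in advance. So the same proof shows that low for random reals satisfy $A\le_{tt}0'$. This is known from [N1], but the isolated-path argument gives only a Turing reduction.

**Relativization.** If $F$ is $\Pi^0_1(B)$, the class $U$ of Lemma 2 is $\Sigma^0_1(A\oplus B)$. So Proposition 4 relativizes to the statement that $A\oplus B\le_{LR}B$ implies $A\le_TB'$. The join cannot be dropped, since some $B$ have uncountably many $\le_{LR}$-predecessors [BLS].
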